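\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Int}{\operatorname{int}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{scholium}[lemma]{Scholium}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{ANRs That Are Not H\"older Retracts in Any Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact ANR lying in a normed space is a retract of some neighborhood. How regular can the retraction be made, if we are free to choose the normed space and the embedding? We prove that no degree of regularity can be guaranteed. For every modulus of continuity $\omega$ there is a 2-dimensional absolute retract in $\R^3$, and for each $n\geq 3$ a generalized $n$-manifold, no homeomorphic copy of which, in any normed space, is the image of a neighborhood retraction with modulus $O(\omega)$. In particular, there are compact ANRs not homeomorphic to any Lipschitz, or even H\"older, neighborhood retract. This answers in the negative the question, recorded by Melikhov, of whether every ANR is homeomorphic to a Lipschitz ANR. The obstruction is a conflict between local contractibility and size: on our examples, a metric in which small balls contract with prescribed control must have covering numbers exceeding a prescribed function. As a scholium, we find cell-like quotients of $S^n$ on which every linearly locally contractible metric has infinite packing dimension.
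\end{abstract}

\maketitle

\section{Introduction}

A topological property can often be turned into an estimate by choosing the right metric. A locally connected continuum has a geodesic metric \cite{Bin,Moi}. A compactum of finite dimension has a metric whose covering numbers grow polynomially \cite{PS}. It is natural to expect a theorem of the same kind for absolute neighborhood retracts (ANRs). Such a space is a retract of a neighborhood wherever it is embedded as a closed set. Can the metric be chosen so that the retractions are Lipschitz?

A metric space is a \emph{Lipschitz ANR} if it is a locally Lipschitz neighborhood retract of every metric space containing it as a closed subset. Finite polyhedra and Lipschitz manifolds are examples \cite{LV}, so by Sullivan's theorem \cite{Sul} every closed topological manifold of dimension other than four is homeomorphic to one. So are the dendrites, which even have metrics admitting 1-Lipschitz retractions. Isbell \cite{Isb} showed that the constant 1 cannot be achieved for a non-collapsible 2-complex, but there a larger constant will do. For general spaces, remetrization theorems such as those of Michael \cite{Mic} and Hohti \cite{Hoh} control the size of local homotopies. Reviewing these results, Melikhov \cite{Mel} records as open the question of whether every ANR is homeomorphic to a Lipschitz ANR.

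We show that the answer is no, and that it remains no when ``Lipschitz'' is replaced by any weaker modulus of continuity.

A \emph{modulus} is an increasing homeomorphism $\omega$ of $[0,\infty)$. A compact subset $X$ of a normed space $E$ is an \emph{$\omega$-retract} if there are constants $C,\eta>0$ and a retraction $r$ of the open $\eta$-neighborhood of $X$ onto $X$ such that
\begin{equation}\label{eq:retract}
\|r(u)-r(v)\|\leq C\,\omega(\|u-v\|)
\end{equation}
whenever $u$ and $v$ lie in a common open $\eta$-ball centered on $X$. A compact Lipschitz ANR, embedded isometrically in its Banach space of continuous functions, is an $\omega$-retract for $\omega(t)=t$. A \emph{generalized $n$-manifold} is a finite-dimensional ANR with the local homology of $\R^n$.

\begin{thm}\label{thm:main}
Let $\omega$ be any modulus. For each $n\geq2$ there is a compact $n$-dimensional ANR $X$ which is not homeomorphic to an $\omega$-retract in any normed space. Moreover:
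\begin{enumerate}
\item for $n=2$, $X$ is an absolute retract in $\R^3$, obtained from a disk by folding a dendrite onto an arc;
\item for $n\geq3$, $X$ is a generalized $n$-manifold, obtained from $S^n$ by collapsing each member of a null sequence of disjoint arcs to a point.
\end{enumerate}
\end{thm}

Taking $\omega(t)=1/\log(1/t)$ near $0$ excludes all H\"older exponents with a single space. The dimensions are as low as possible for these two classes, since 1-dimensional compact absolute retracts are dendrites and generalized 2-manifolds are surfaces.

Theorem \ref{thm:main} follows from an intrinsic statement. We say that $A$ \emph{contracts in} $B$ if $A\subset B$ and the inclusion is null-homotopic. Given a modulus $\rho$, a metric on $X$ is \emph{$\rho$-contractible} if there is a $t_0>0$ such that every open ball $B(x,t)$ with $t\leq t_0$ contracts in $B(x,\rho(t))$. The case $\rho(t)=Ct$ is \emph{linear local contractibility}. Let $\cov(A,\epsilon)$ be the least number of open $\epsilon$-balls of $X$ needed to cover $A\subset X$. All metrics are assumed to induce the given topology.

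\begin{thm}\label{thm:entropy}
Let $\rho$ be any modulus, let $F:(0,\infty)\to(0,\infty)$ be any non-increasing function, and let $n\geq2$. There is a space $X$, of the kind described in (1) or (2) above, such that every $\rho$-contractible metric on $X$ satisfies
\[
\cov(X,\epsilon)>F(\epsilon)\quad\text{for all sufficiently small }\epsilon.
\]
\end{thm}

For example, with $\rho(t)=\sqrt t$ and $F(\epsilon)=e^{1/\epsilon}$, every linearly locally contractible metric on $X$ has infinite lower box dimension. Either of the two good properties can be had separately. For finite box dimension, embed $X$ in a Euclidean space. For linear local contractibility, apply the usual metrization lemma to a sequence of covers, with mesh tending to zero, in which the stars of each cover contract in members of the one before. The theorem should also be compared with the work of Semmes \cite{Sem} and Pankka and Wu \cite{PW}. They show that decomposition spaces of $\R^3$ with a locally contractible defining sequence of finite type, such as the Whitehead and dogbone spaces, carry metrics which are both linearly locally contractible and Ahlfors 3-regular. Theorem \ref{thm:entropy} shows that for general cell-like decompositions not even finite box dimension survives.

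\subsection*{Proof strategy for Theorem \ref{thm:main}}
A retraction with a given modulus supplies two estimates. Straight-line homotopies give local contractibility, and a parametrized sphere or disk gives an upper bound on covering numbers. So we must make these two estimates incompatible.

We do this with pairs of points $p,q\in X$ which are \emph{$N$-linked}. Roughly, this means that if a ball about $q$ can be contracted without coming near $p$, then the outside of that ball carries $N$ different covering spaces of bounded degree. A covering space is determined by its transition functions, so a set which carries many of them cannot be covered by a few small balls.

A metric can hide one linked pair by placing $p$ and $q$ very close together. It cannot do so for all the pairs in a chain of $2^m$ steps joining two fixed points, since some step must have length at least a constant times $2^{-m}$. This bound does not depend on $N$, which we may then choose as large as we please. Playing a freely chosen multiplicity against a length that decays at a fixed rate is a known device. Banakh and Nowak \cite{BN} use it to build a Peano continuum not homeomorphic to the attractor of any iterated function system, and Freedman and Starbird \cite{FS} use it to build involutions of $S^3$ all of whose conjugates have a bad modulus of continuity. Our task is to produce linked pairs inside an ANR.

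In Section 3 we spread the chains densely and obtain, as Scholium \ref{sch}, the lower bound of Theorem \ref{thm:entropy} for every nonempty open subset of a generalized manifold.

\subsection*{A note on the Lipschitz case}
Daverman and Walsh \cite{DW} constructed generalized $n$-manifolds, $n\geq3$, in which every singular disk bounded by a simple closed curve has nonempty interior. Since a Lipschitz disk has dimension at most two, their examples offer another route to the Lipschitz statement when $n\geq3$. Such a dimension count says nothing when $n=2$, and nothing about small H\"older exponents, and we will not use it.

\subsection{Decompositions}
Our examples are quotient spaces, and we need three classical facts. A \emph{null sequence} is a sequence of sets whose diameters tend to zero.

\smallskip
\noindent\textbf{(D1)} Let $\pi:S^n\to X$ collapse each member of a null sequence of disjoint arcs to a point. Then $X$ is a compact generalized $n$-manifold of dimension $n$, and $\pi:\pi^{-1}(U)\to U$ is a homotopy equivalence for every open $U\subset X$.

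\smallskip
Indeed, the decomposition is upper semicontinuous and cell-like, and $X$ is finite-dimensional because it is the union of a countable set and a set homeomorphic to a subset of $S^n$. The conclusions hold for every finite-dimensional cell-like image of a closed manifold \cite{Dav,Lac}.

\smallskip
\noindent\textbf{(D2)} If $Y\subset D$ and $I$ are compact absolute retracts and $f:Y\to I$ is a map, then the adjunction space $D\cup_f I$ is an absolute retract \cite[Chapter V, \S9]{Bor}. Dendrites, that is, locally connected continua containing no simple closed curve, are absolute retracts.

\smallskip
\noindent\textbf{(D3)} Let $W$ be a connected open subset of $\R^n$, $n\geq3$. Every Cantor set in $W$ lies on an arc in $W$ \cite{Why}. A closed set of dimension at most one is nowhere dense in $W$ and does not separate it \cite[Chapter IV]{HW}.

\section{Proof of the Theorems}

\subsection{Preliminary notation}
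For a finite group $\Gamma$, a \emph{$\Gamma$-cover} is a principal $\Gamma$-bundle, not necessarily connected. Its monodromy around a loop is defined up to conjugacy, so it makes sense to say that the cover is \emph{trivial on the loop}. Two covers are not isomorphic if there is a loop on which exactly one of them is trivial. A cover of $B$ is trivial over any set which contracts in $B$. We will use only the groups $\Z/2$ and $A_5$.

Enlarging $\rho$ only weakens the condition of $\rho$-contractibility, so we assume from now on that $\rho(t)\geq t$. The first lemma is a standard count of \v{C}ech cocycles.

\begin{lemma}[Counting Lemma]\label{lm:count}
Let $X$ be a compactum with a $\rho$-contractible metric and let $K\subset X$. Suppose that $3\rho(\epsilon)\leq t_0$ and $2\rho(3\rho(\epsilon))\leq\delta$, and put $M=\cov(K,\epsilon)$. Then the restrictions to $K$ of the $\Gamma$-covers of the open $\delta$-neighborhood of $K$ fall into at most $|\Gamma|^{M^2}$ isomorphism classes.
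\end{lemma}

\begin{proof}
Cover $K$ by balls $B(x_i,\epsilon)$, $1\leq i\leq M$, each meeting $K$, and put $t=3\rho(\epsilon)$. The ball $B(x_i,t)$ contracts in $B(x_i,\rho(t))$, which lies in the $\delta$-neighborhood of $K$ because $\epsilon+\rho(t)\leq\delta$. So, given a cover of that neighborhood, we may choose a trivialization over each $B(x_i,t)$.

Suppose that $B(x_i,\epsilon)$ meets $B(x_j,\epsilon)$. Since $\rho(\epsilon)+2\epsilon\leq t$, we have
\[
B(x_i,\rho(\epsilon))\subset B(x_i,t)\cap B(x_j,t).
\]
The transition function is locally constant on the right-hand side, and $B(x_i,\epsilon)$ lies in one path component of the left-hand side. Hence the transition function is constant on $B(x_i,\epsilon)\cap B(x_j,\epsilon)$. Over the union of the $\epsilon$-balls, the cover is therefore determined by a list of at most $M^2$ elements of $\Gamma$.
\end{proof}

Each of our spaces $X$ will come with a compact subset $X_0$, where the counting takes place. For the generalized manifolds, $X_0=X$. For the folded disk, $X_0$ omits a collar of the boundary.

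\begin{defin}\label{def:linked}
An ordered pair $(p,q)$ of distinct points of $X$ is \emph{$N$-linked} in $(X,X_0)$ if the following holds for some group $\Gamma$ of order at most 60. Let $d$ be any metric on $X$, and let $\delta>0$ be such that
\begin{equation}\label{eq:hyp}
B(q,3\delta)\subset X_0\quad\text{and}\quad B(q,3\delta)\text{ contracts in }B\big(q,\tfrac12d(p,q)\big).
\end{equation}
Put $K=\{x\in X_0: d(x,q)\geq2\delta\}$. Then there are $N$ $\Gamma$-covers of the open $\delta$-neighborhood of $K$ whose restrictions to $K$ are pairwise non-isomorphic.
\end{defin}

\begin{defin}\label{def:chains}
Let $(N_m)$ be a sequence of positive integers. The pair $(X,X_0)$ has \emph{chains of strength $(N_m)$} if there are distinct points $a,b\in X$, a compact set $J\subset\Int X_0$, and, for all large $m$, points $x_{m,0},x_{m,1},\dots,x_{m,2^m}$ of $J$ such that:
\begin{enumerate}
\item $x_{m,0}\to a$ and $x_{m,2^m}\to b$ as $m\to\infty$, and
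\item for $1\leq i\leq 2^m$, the points $x_{m,i-1}$ and $x_{m,i}$, taken in one order or the other, are $N_m$-linked.
\end{enumerate}
\end{defin}

Both notions are topological. We next construct spaces with chains of arbitrary strength, first for $n\geq3$ and then for $n=2$. The numbers $N_m$ will be chosen at the end.

\subsection{Necklaces and clasps}
Fix $n\geq3$ and let $V=D^2\times T^{n-2}$, where $T^k$ is the $k$-torus. For $g\in A_5$, let $\zeta_g$ be the $A_5$-cover of $\partial V$ pulled back from the cover of $\partial D^2$ with monodromy $g$. When $g\neq1$ this cover does not extend over $V$. It does extend if we remove a suitable Cantor set. The Cantor sets are those of Antoine \cite{Ant} and Blankinship \cite{Bla}, and the use of permutation representations to detect their wildness is also classical. We include a proof of the exact statement needed.

\begin{lemma}[Necklace Lemma]\label{lm:necklace}
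For each $g\in A_5$ there is a Cantor set $C\subset\Int V$ such that $\zeta_g$ extends to an $A_5$-cover of $V\setminus C$.
\end{lemma}

\begin{proof}
Every element of $A_5$ is a commutator: those of order 3 or 5 are commutators in dihedral subgroups, and those of order 2 are commutators in a copy of $A_4$. Write $g=[g_1,g_2]$.

In the cylinder $D^2\times[0,1]$ take two U-shaped arcs hooked once through each other, one with both ends on the bottom and the other with both ends on the top. Thicken them to disjoint tubes, each parametrized as $D^2\times[0,1]$. The Wirtinger presentation of this two-crossing tangle shows that the fundamental group of its exterior is free on meridians $\mu_1,\mu_2$ of the two tubes. With suitable orientations, the loop around the side of the cylinder, which encircles both ends of the first arc, is conjugate to $\mu_1\cdot\mu_2\mu_1^{-1}\mu_2^{-1}$. Sending $\mu_i$ to $g_i$ thus defines an $A_5$-cover of the exterior with monodromy $g$ around the side.

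Divide $S^1$ into $2k$ equal arcs, and let $f:S^1\to[0,1]$ fold each of them homeomorphically onto $[0,1]$. Under
\[
\mathrm{id}\times f:D^2\times S^1\to D^2\times[0,1],
\]
the two tubes pull back to a chain of $2k$ disjoint solid tori. Each is the double of a tube along its two end disks, is thereby parametrized as $D^2\times S^1$, and lies over two adjacent arcs of $S^1$. Pull the cover back to the exterior of this chain. On every boundary torus the folding map preserves the meridian coordinate and has an annulus as its image. So on each such torus the cover is pulled back from the meridian circle, and on the outer torus its monodromy is $g$.

Now multiply by the other $n-3$ circle factors of $V$. We have extended $\zeta_g$ over the exterior of finitely many disjoint copies of $V$ in $\Int V$, and on the boundary of each copy the cover is isomorphic to some $\zeta_{g'}$. The step can therefore be repeated inside each copy, using any of its circle factors.

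To make the copies small, first pass from $V$ to a thin concentric copy, extending $\zeta_g$ as a product over the collar. Then perform the step $n-2$ times with large $k$, once for each of the original circle factors. Every resulting copy lies in the product of a small disk and $n-2$ short arcs. By uniform continuity of the parametrizations, the same procedure works inside each copy at any later stage. We obtain nested finite unions of copies of $V$ whose diameters tend to zero. Their intersection is a Cantor set $C$, and the covers of the successive exteriors glue along their boundaries to give a cover of $V\setminus C$.
\end{proof}

\begin{lemma}[Clasp Lemma]\label{lm:clasp}
Let $O\subset\R^n\subset S^n$ be an open round ball. There are disjoint Cantor sets $C,C'\subset O$, a 2-torus $T\subset O\setminus(C\cup C')$, and $A_5$-covers $\xi$ of $S^n\setminus C$ and $\xi'$ of $S^n\setminus C'$, with the following property. If $T=U\cup U'$ with $U$ and $U'$ open in $T$, and $\xi$ is trivial on every loop in $U$, then $\xi'$ is nontrivial on some loop in $U'$.
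\end{lemma}

We call $(C,C',T,\xi,\xi')$ a \emph{clasp} in $O$.

\begin{proof}
Embed $B^3\times T^{n-3}$ smoothly in $O$, and let $L\cup L'$ be a Hopf link in $\Int B^3$. Let $T\subset B^3\times\{\mathrm{pt}\}$ be the boundary of a tubular neighborhood of $L$ missing $L'$. Let $V$ and $V'$ be thin, disjoint tubular neighborhoods of $L\times T^{n-3}$ and $L'\times T^{n-3}$ which miss $T$.

Fix $g\in A_5$ of order 2. Define $\xi$ on $S^n\setminus\Int V$ by giving a loop the monodromy $g^\ell$, where $\ell$ is its linking number with $L\times T^{n-3}$. After twisting the product structure $V=D^2\times T^{n-2}$ by a map $T^{n-2}\to SO(2)$, we may assume that all loops in $\{1\}\times T^{n-2}$ have linking number zero. Then $\xi$ restricts to $\zeta_g$ on $\partial V$, and Lemma \ref{lm:necklace} extends it to the complement of a Cantor set $C\subset V$. Construct $C'\subset V'$ and $\xi'$ in the same way.

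On $T$, the monodromies of $\xi$ and $\xi'$ are given by the mod 2 linking numbers with $L$ and $L'$. These form a basis $u,u'$ of $H^1(T;\Z/2)$, so $u\smile u'\neq0$. If $u$ vanished on $U$ and $u'$ vanished on $U'$, their product would come from $H^2(T,U\cup U';\Z/2)=0$.
\end{proof}

\begin{prop}\label{prop:manifold}
Let $n\geq3$ and let $(N_m)$ be any sequence of positive integers. There is a null sequence of disjoint arcs in $S^n$ whose quotient $X$, with $X_0=X$, has chains of strength $(N_m)$.
\end{prop}

\begin{proof}
Fix a segment in $\R^n$ of length at most one, with endpoints $a_0$ and $b_0$. We choose finitely many arcs at each stage $m=1,2,\dots$, always avoiding $a_0$, $b_0$ and the arcs already chosen.

At stage $m$, let $W_0,\dots,W_{2^m}$ be the open balls of radius $2^{-m}$ centered at equally spaced points of the segment, from $a_0$ to $b_0$. In each overlap $W_{i-1}\cap W_i$ choose $N_m$ small round balls. By (D3), we may take all the balls of this stage to be disjoint from one another, from $a_0$ and $b_0$, and from the earlier arcs. Put a clasp in each ball. For a clasp chosen in $W_{i-1}\cap W_i$, assign its Cantor set $C$ to the index $i-1$ and its Cantor set $C'$ to the index $i$.

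The union of the sets assigned to $i$ is a Cantor set in $W_i$. For $i=0,\dots,2^m$ in turn, choose an arc $A_{m,i}\subset W_i$ which contains this Cantor set and misses $a_0$, $b_0$, all arcs chosen so far, and the Cantor sets assigned to other indices. This is possible by (D3), since the set to be avoided is compact and has dimension at most one. The arcs $A_{m,i}$ form a null sequence. Let $\pi:S^n\to X$ collapse them, and put $x_{m,i}=\pi(A_{m,i})$. Condition (1) of Definition \ref{def:chains} holds with $a=\pi(a_0)$ and $b=\pi(b_0)$.

It remains to show that $(p,q)=(x_{m,i-1},x_{m,i})$ is $N_m$-linked. Let $(C_j,C_j',T_j,\xi_j,\xi_j')$, $1\leq j\leq N_m$, be the clasps chosen in $W_{i-1}\cap W_i$, and let $O_j$ be their balls. Then $\xi_j$ is defined off $\pi^{-1}(p)$ and $\xi_j'$ is defined off $\pi^{-1}(q)$. By (D1), these restrictions are pullbacks of covers $\bar\xi_j$ of $X\setminus\{p\}$ and $\bar\xi_j'$ of $X\setminus\{q\}$. The arcs may meet the tori $T_j$, but this will do no harm.

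Let $d$ and $\delta$ satisfy \eqref{eq:hyp}, and cover $T_j$ by the open sets
\[
U_j=\{y\in T_j: d(\pi(y),q)<3\delta\},\qquad U_j'=\{y\in T_j: d(\pi(y),q)>2\delta\}.
\]
The image of a loop in $U_j$ is null-homotopic in $X\setminus\{p\}$, so $\xi_j$ is trivial on every such loop. By Lemma \ref{lm:clasp}, there is a loop $\gamma_j$ in $U_j'$ on which $\xi_j'$ is nontrivial. For $k\neq j$, the cover $\xi_k'$ is trivial on $\gamma_j$, because $\gamma_j$ lies in the ball $O_j$, which misses $C_k'$. The loops $\pi\circ\gamma_j$ lie in the set $K$ of Definition \ref{def:linked}, so the covers $\bar\xi_j'$ are pairwise non-isomorphic over $K$. They are defined on $X\setminus\{q\}$, which contains the $\delta$-neighborhood of $K$.
\end{proof}

\subsection{Combs}
In dimension two, winding numbers take the place of the necklaces. Let $(N_m)$ again be any sequence of positive integers. Use coordinates $(\theta,z)$ on the squares
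\[
D=[-1,2]^2\ \supset\ D_0=[-\tfrac12,\tfrac32]^2.
\]
A dyadic interval $e\subset[0,1]$ of length $2^{-m}$, $m\geq1$, has exactly one endpoint in $2^{1-m}\Z$. Call it the \emph{base} of $e$, and call the other endpoint the \emph{tip}. Let $Y\subset[0,1]^2$ be the union of the following segments:
\begin{enumerate}
\item the \emph{spine} $\{0\}\times[0,1]$;
\item for each $m\geq1$ and each $c\in2^{1-m}\Z\cap[0,1]$, the \emph{bar} $[0,2^{1-m}]\times\{c\}$;
\item for each $m\geq1$ and each dyadic interval $e$ of length $2^{-m}$, $N_m$ \emph{teeth} $\{\theta\}\times e$ with $2^{-m}<\theta<2^{1-m}$, no value of $\theta$ being used twice.
\end{enumerate}
Bars at the same height are nested. A tooth of stage $m$ is out of reach of the later bars, and meets the bars of stages at most $m$ only at its base. Thus $Y$ consists of the spine, a null sequence of disjoint maximal bars each attached to the spine at one end, and a null sequence of disjoint teeth each attached to a bar at one end. These segments accumulate only on the spine. So $Y$ is a dendrite, and it is nowhere dense in $D$.

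Define $\pi:D\to\R^3$ by
\[
\pi(\theta,z)=(h\cos\theta,\ h\sin\theta,\ z),\qquad h=\dist\big((\theta,z),Y\big),
\]
and put $X=\pi(D)$ and $X_0=\pi(D_0)$. Since $\theta$ ranges over an interval shorter than $2\pi$, the map $\pi$ is injective on $D\setminus Y$. It sends that set off the $z$-axis, and it folds $Y$ onto the unit segment $I$ of the $z$-axis. Hence $X$ is the adjunction space $D\cup_z I$, and by (D2) it is an absolute retract. It is the union of $I$ and countably many disks, so it has dimension two.

For $w\in\Int D\setminus Y$, consider the map $u_w(y)=(y-w)/|y-w|$ from $D\setminus\{w\}$ to the unit circle. Since $Y$ is contractible, $u_w=e^{i\phi}$ on $Y$ for a continuous real function $\phi$, which we extend over $D$. The map $u_we^{-i\phi}$ is homotopic to $u_w$ and constant on $Y$, so it descends to $X\setminus\{\pi(w)\}$. Let $\xi_w$ be the $\Z/2$-cover of $X\setminus\{\pi(w)\}$ which it pulls back from the connected double cover of the circle. For a loop $\gamma$ in $D\setminus\{w\}$,
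\begin{equation}\label{eq:wind}
\xi_w\text{ is nontrivial on }\pi\circ\gamma\iff\gamma\text{ has odd winding number about }w.
\end{equation}

\begin{prop}\label{prop:comb}
The folded disk $(X,X_0)$ has chains of strength $(N_m)$.
\end{prop}

\begin{proof}
Take $J=I$, and let $x_{m,i}$ be the point of $I$ at height $i2^{-m}$. Fix a dyadic interval $e$ of length $2^{-m}$, and let $p,q\in I$ be the points at the heights of its base and its tip. We show that $(p,q)$ is $N_m$-linked.

Let $d$ and $\delta$ satisfy \eqref{eq:hyp}. The set $U=\pi^{-1}(B(q,3\delta))$ lies in $D_0$, so it is open in the plane. It contains the tips $y_1,\dots,y_{N_m}$ of the teeth over $e$.

\emph{These tips lie in different components of $U$.} Suppose instead that a path $\alpha$ in $U$ joins $y_j$ to $y_k$, $j\neq k$. Close it to a loop $\gamma$ by following the $k$th tooth to its base, the bar to the $j$th tooth, and that tooth to its tip. The three added segments map to a path which runs along $I$ from $q$ to $p$ and back. So $\pi\circ\gamma$ is homotopic, within its own image, to the loop $\pi\circ\alpha$.

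Choose a point $y$ of the bar, between the two teeth, near which $Y$ coincides with the bar. Since $\pi(y)=p$, the path $\alpha$ misses a neighborhood of $y$. Hence the winding numbers of $\gamma$ about points just above and just below $y$ differ by one. We may therefore choose $w\notin Y\cup\gamma$ near $y$, with $d(\pi(w),p)<\frac12d(p,q)$, about which $\gamma$ has odd winding number. By \eqref{eq:wind}, $\xi_w$ is nontrivial on $\pi\circ\alpha$. But by \eqref{eq:hyp} this loop is null-homotopic in $B(q,\frac12d(p,q))$, which misses $\pi(w)$. This contradiction proves the claim.

Let $U_j$ be the component of $U$ containing $y_j$. The set
\[
Z_j=\{y\in U_j: d(\pi(y),q)\leq2\delta\}
\]
is compact, since $U_j$ is closed in $U$. Choose $w_j\in U_j\setminus Y$ with $d(\pi(w_j),q)<\delta$. In a sufficiently fine square grid, the union $R_j$ of the closed squares meeting $Z_j$ lies in $U_j$ and contains $Z_j$ in its interior. The 1-cycle $\partial R_j$ lies in $U_j\setminus Z_j$, so its image lies in $K$. It has winding number one about $w_j$ and zero about $w_k$ for $k\neq j$. By \eqref{eq:wind}, the covers $\xi_{w_j}$ define distinct classes in $H^1(K;\Z/2)$. They are defined on the $\delta$-neighborhood of $K$, because $\dist(\pi(w_j),K)>\delta$.
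\end{proof}

\subsection{The endgame}
We can now choose the strengths. They must be chosen before the metric is known.

\begin{prop}\label{prop:chain}
Given $\rho$ and $F$, there is a sequence $(N_m)$ with the following property. If a pair of compacta $(X,X_0)$ has chains of strength $(N_m)$, then every $\rho$-contractible metric on $X$ satisfies $\cov(X_0,\epsilon)>F(\epsilon)$ for all sufficiently small $\epsilon$.
\end{prop}

\begin{proof}
Choose, in this order, positive numbers $\delta_m$, positive numbers $\epsilon_m$ strictly decreasing to zero, and integers $N_m$, such that
\[
\rho(3\delta_m)\leq\tfrac12\,4^{-m},\qquad 2\rho(3\rho(\epsilon_m))\leq\delta_m,\qquad N_m>60^{F(\epsilon_{m+1})^2}.
\]
Let $d$ be a $\rho$-contractible metric on $X$. For all large $m$,
\[
d(x_{m,0},x_{m,2^m})\geq\tfrac12d(a,b)\geq2^{-m}.
\]
By the triangle inequality, two consecutive points of the $m$th chain are at distance at least $4^{-m}$. Name them $p$ and $q$, in the order in which they are $N_m$-linked.

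For large $m$ we also have $3\delta_m\leq t_0$ and $3\rho(\epsilon_m)\leq t_0$, and the $3\delta_m$-neighborhood of $J$ lies in $X_0$. Since $\rho(3\delta_m)\leq\frac12d(p,q)$, condition \eqref{eq:hyp} then holds with $\delta=\delta_m$. Definition \ref{def:linked} and Lemma \ref{lm:count} give
\[
N_m\leq60^{\cov(K,\epsilon_m)^2}\leq60^{\cov(X_0,\epsilon_m)^2},
\]
so $\cov(X_0,\epsilon_m)>F(\epsilon_{m+1})$. Finally, if $\epsilon_{m+1}\leq\epsilon\leq\epsilon_m$, then
\[
\cov(X_0,\epsilon)\geq\cov(X_0,\epsilon_m)>F(\epsilon_{m+1})\geq F(\epsilon).\qedhere
\]
\end{proof}

Propositions \ref{prop:manifold}, \ref{prop:comb} and \ref{prop:chain} prove Theorem \ref{thm:entropy}. To pass to retractions we need one more observation. Write $\pi:P\to X$ for either quotient map, so that $P=S^n$ if $n\geq3$ and $P=D$ if $n=2$.

\begin{lemma}[Surjectivity Lemma]\label{lm:onto}
Fix a metric on $X$. If $\sigma:P\to X$ is joined to $\pi$ by a homotopy whose tracks have sufficiently small diameter, then $X_0\subset\sigma(P)$.
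\end{lemma}

\begin{proof}
Let $n\geq3$. By (D1), $\sigma$ is nonzero on $H_n$, whereas $H_n(X\setminus\{x\})\cong H_n(S^n\setminus\pi^{-1}(x))=0$ for every $x\in X$. So $\sigma$ is onto.

Let $n=2$, and take the tracks smaller than $\dist(X_0,\pi(\partial D))$. Then the loops $\sigma|\partial D$ and $\pi|\partial D$ are homotopic in $X\setminus X_0$. For $w\in D_0\setminus Y$, \eqref{eq:wind} shows that $\xi_w$ is nontrivial on $\sigma|\partial D$, so $\pi(w)\in\sigma(D)$. These points $\pi(w)$ are dense in $X_0$, and $\sigma(D)$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\rho(t)=t+\sqrt{\omega(\sqrt t)}$. For any constants $C,L>0$,
\begin{equation}\label{eq:absorb}
C\,\omega(Lt)<\rho(t)\quad\text{for all sufficiently small }t>0.
\end{equation}
Put $F(\epsilon)=\big(\rho^{-1}(\epsilon)\big)^{-n-1}$. Take $(N_m)$ from Proposition \ref{prop:chain}, and take $(X,X_0)$ from Proposition \ref{prop:manifold} or \ref{prop:comb}.

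Suppose that $X$ is embedded in a normed space $E$ with a retraction $r$ satisfying \eqref{eq:retract}, and give $X$ the metric induced by the norm. For $x\in X$ and small $t$, the homotopy
\[
(y,s)\mapsto r\big((1-s)y+sx\big)
\]
contracts $B(x,t)$ while staying within $C\omega(t)$ of $x$. By \eqref{eq:absorb}, the metric is $\rho$-contractible.

Regard $P$ as a Euclidean polyhedron. Let $\lambda:P\to E$ agree with $\pi$ on the vertices of a fine triangulation and be affine on its simplices. Then $\lambda$ is $L$-Lipschitz for some $L$, and it can be made as uniformly close to $\pi$ as we like. Put $\sigma=r\circ\lambda$. The homotopy $r((1-s)\pi+s\lambda)$ has small tracks, so $X_0\subset\sigma(P)$ by Lemma \ref{lm:onto}.

For small $t$, the $n$-dimensional polyhedron $P$ is covered by at most $t^{-n-1}$ balls of radius $t$. By \eqref{eq:retract} and \eqref{eq:absorb}, $\sigma$ carries each of them into a ball of radius $\rho(t)$. Thus
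\[
\cov(X_0,\rho(t))\leq t^{-n-1}=F(\rho(t))
\]
for all small $t$, contradicting Proposition \ref{prop:chain}.
\end{proof}

\section{Scholium and Conjectures}

In Proposition \ref{prop:manifold} the arcs accumulate on a single segment, and elsewhere $X$ is a manifold. The same construction can be carried out everywhere at once.

\begin{scholium}\label{sch}
Given $\rho$, $F$ and $n\geq3$, there is a null sequence of disjoint arcs in $S^n$ whose quotient $X$ has the following property. For every $\rho$-contractible metric on $X$ and every nonempty open $U\subset X$, we have $\cov(U,\epsilon)>F(\epsilon)$ for all sufficiently small $\epsilon$. In particular, there is a generalized $n$-manifold on which every linearly locally contractible metric has infinite packing dimension.
\end{scholium}

\begin{proof}
Take $(N_m)$ from Proposition \ref{prop:chain}, and let $G_1,G_2,\dots$ be a base of open balls for $\R^n$. At stage $m$, first choose a segment $I_m\subset G_m$ of length at most one whose endpoints miss the finitely many arcs already chosen. Then carry out stage $m$ of the construction in Proposition \ref{prop:manifold} along each of $I_1,\dots,I_m$ in turn, avoiding all earlier arcs and the endpoints of these segments. The result is again a null sequence of disjoint arcs, and no arc contains an endpoint of any $I_j$.

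Given $U$, choose $j$ with $\pi(I_j)\subset U$, and choose compact sets $J$ and $X_0$ with
\[
\pi(I_j)\subset\Int J\subset J\subset\Int X_0\subset X_0\subset U.
\]
For large $m$, the images of all the stage $m$ arcs and clasps along $I_j$ lie in $J$. The proof of Proposition \ref{prop:manifold} used $X_0$ only to contain the images of the tori of those clasps. So $(X,X_0)$ has chains of strength $(N_m)$, and Proposition \ref{prop:chain} gives the lower bound.

For the last statement, take $\rho(t)=t+\sqrt t$ and $F(\epsilon)=e^{1/\epsilon}$. Finite packing dimension would make $X$ a countable union of closed sets of finite upper box dimension. By Baire's theorem one of them would contain a nonempty open set, which is impossible.
\end{proof}

We close with some problems which our method leaves open. The obstruction can disappear after multiplication by a line. For $n=3$, our quotient $X$ comes from a cell-like decomposition whose nondegenerate elements have countable image, so $X\times\R$ is homeomorphic to $S^3\times\R$ by a theorem of Daverman and Row \cite{DR}. Thus a factor of a smooth manifold need not be a H\"older retract in any metric. We expect that stabilization always helps.

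\begin{conj}[Stabilization Conjecture]
For every finite-dimensional compact ANR $X$ there is a $k$ such that $X\times[0,1]^k$ is homeomorphic to a Lipschitz ANR.
\end{conj}

Chains need infinitely many singular points. We expect that one singular point is enough, but a different argument would be needed to bound distances from below.

\begin{conj}[One-point Conjecture]
There is a cell-like continuum $W\subset S^3$, an intersection of nested solid tori, such that $S^3/W$ is not homeomorphic to a H\"older neighborhood retract of any normed space.
\end{conj}

\subsection*{Questions}
Our lower bounds concern covering numbers, and they do not control Hausdorff dimension. Does every finite-dimensional compact ANR have a linearly locally contractible metric of finite Hausdorff dimension?

Among closed topological manifolds, only dimension four is in doubt. Is every closed topological 4-manifold, for example the $E_8$ manifold, homeomorphic to a Lipschitz ANR, or at least to a H\"older neighborhood retract?

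\begin{thebibliography}{Why}

\bibitem[Ant]{Ant} L. Antoine, \emph{Sur l'hom\'eomorphie de deux figures et de leurs voisinages}, J. Math. Pures Appl. (8) \textbf{4} (1921), 221--325.

\bibitem[BN]{BN} T. Banakh and M. Nowak, \emph{A 1-dimensional Peano continuum which is not an IFS attractor}, Proc. Amer. Math. Soc. \textbf{141} (2013), 931--935.

\bibitem[Bin]{Bin} R. H. Bing, \emph{Partitioning a set}, Bull. Amer. Math. Soc. \textbf{55} (1949), 1101--1110.

\bibitem[Bla]{Bla} W. A. Blankinship, \emph{Generalization of a construction of Antoine}, Ann. of Math. (2) \textbf{53} (1951), 276--297.

\bibitem[Bor]{Bor} K. Borsuk, \emph{Theory of Retracts}, PWN, Warsaw, 1967.

\bibitem[Dav]{Dav} R. J. Daverman, \emph{Decompositions of Manifolds}, Academic Press, 1986.

\bibitem[DR]{DR} R. J. Daverman and W. H. Row, \emph{Cell-like 0-dimensional decompositions of $S^3$ are 4-manifold factors}, Trans. Amer. Math. Soc. \textbf{254} (1979), 217--236.

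\bibitem[DW]{DW} R. J. Daverman and J. J. Walsh, \emph{A ghastly generalized $n$-manifold}, Illinois J. Math. \textbf{25} (1981), 555--576.

\bibitem[FS]{FS} M. Freedman and M. Starbird, \emph{The geometry of the Bing involution}, arXiv:2209.07597.

\bibitem[Hoh]{Hoh} A. Hohti, \emph{On absolute Lipschitz neighbourhood retracts, mixers, and quasiconvexity}, Topology Proc. \textbf{18} (1993), 89--106.

\bibitem[HW]{HW} W. Hurewicz and H. Wallman, \emph{Dimension Theory}, Princeton University Press, 1941.

\bibitem[Isb]{Isb} J. R. Isbell, \emph{Six theorems about injective metric spaces}, Comment. Math. Helv. \textbf{39} (1964), 65--76.

\bibitem[Lac]{Lac} R. C. Lacher, \emph{Cell-like mappings and their generalizations}, Bull. Amer. Math. Soc. \textbf{83} (1977), 495--552.

\bibitem[LV]{LV} J. Luukkainen and J. V\"ais\"al\"a, \emph{Elements of Lipschitz topology}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{3} (1977), 85--122.

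\bibitem[Mel]{Mel} S. A. Melikhov, \emph{Metrizable uniform spaces}, arXiv:1106.3249.

\bibitem[Mic]{Mic} E. Michael, \emph{Uniform AR's and ANR's}, Compositio Math. \textbf{39} (1979), 129--139.

\bibitem[Moi]{Moi} E. E. Moise, \emph{Grille decomposition and convexification theorems for compact metric locally connected continua}, Bull. Amer. Math. Soc. \textbf{55} (1949), 1111--1121.

\bibitem[PW]{PW} P. Pankka and J.-M. Wu, \emph{Geometry and quasisymmetric parametrization of Semmes spaces}, Rev. Mat. Iberoam. \textbf{30} (2014), 893--960.

\bibitem[PS]{PS} L. Pontrjagin and L. Schnirelmann, \emph{Sur une propri\'et\'e m\'etrique de la dimension}, Ann. of Math. (2) \textbf{33} (1932), 156--162.

\bibitem[Sem]{Sem} S. Semmes, \emph{Good metric spaces without good parameterizations}, Rev. Mat. Iberoam. \textbf{12} (1996), 187--275.

\bibitem[Sul]{Sul} D. Sullivan, \emph{Hyperbolic geometry and homeomorphisms}, in Geometric Topology (Athens, Ga., 1977), Academic Press, 1979, 543--555.

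\bibitem[Why]{Why} G. T. Whyburn, \emph{Concerning the proposition that every closed, compact, and totally disconnected set of points is a subset of an arc}, Fund. Math. \textbf{18} (1932), 47--60.

\end{thebibliography}

\end{document}
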